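# Affine motions of a planar fluid in vacuum: two central forces and one cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts, Shkoller and Sideris reduced the affine motions of a planar incompressible fluid in vacuum, perfect or magnetically conducting, to an integrable system, and classified them. We give a short, self-contained proof of both results. In complex coordinates the equation is a pair of central-force problems. After one change of time, the squared norm of every non-rigid solution is one of four explicit functions, from which the classification can be read off.

## 1. Introduction

Give real $2\times2$ matrices the inner product $\langle A,B\rangle=\operatorname{tr}A^\top B$. Put
$$Z=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad K=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad U(\theta)=e^{\theta Z}.$$
For fixed $\kappa\ge0$ we study
$$\ddot A+\kappa A=\lambda(t)\operatorname{cof}A,\qquad \det A=1,\tag{1}$$
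where $\lambda$ is a Lagrange multiplier. The datum $(A_0,B_0)=(A(0),\dot A(0))$ lies in
$$\mathcal D=\{(A,B):\det A=1,\ \langle\operatorname{cof}A,B\rangle=0\}.$$
A solution describes a free-boundary Euler flow ($\kappa=0$) or MHD flow ($\kappa>0$). The fluid fills the image of the unit disk under $A(t)$. Its velocity is $\dot AA^{-1}x$, its magnetic field is $\pm\sqrt\kappa\,AZA^{-1}x$, and its pressure is $\frac12\lambda(1-|A^{-1}x|^2)$.

**Previous work.** Following Sideris's work in three dimensions [2], Roberts, Shkoller and Sideris [1] proved Theorems 1 and 2 below, apart from the sharpenings noted next. Their proof computes the metric of $\mathrm{SL}(2,\mathbb R)$ in a chart, applies a Legendre transformation, and performs two separate Hamiltonian reductions. It then examines six phase portraits and derives differential inequalities near a saddle. Rosevear, Sottile and Wong [3] gave an alternative proof of the classification of geodesics, the case $\kappa=0$, using a virial criterion for unboundedness. Their paper does not treat $\kappa>0$.

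**What is new.** We solve for $|A|^2$ explicitly, by one argument for all $\kappa\ge0$ (Proposition 3). The classification then rests on a single inequality, $P(1)\le0$, for a polynomial $P$ of degree at most three. It needs no Hamiltonian formalism, phase portraits, saddle analysis or unboundedness criterion. The two reduction theorems of [1] become one short computation in polar coordinates.

The proof also gives three sharpenings:

- the exact rate of convergence to a rotating disk, where [1] obtains every smaller rate;
- the recurrence constant $2\pi$ in place of $8\pi$;
- a closed formula for the homoclinic phase shift.

**Credit for the ingredients.** Our complex coordinates pair up the real basis used in [1]. The time change is Sundman's, familiar from the Kepler problem. Equation (1) is Jacobi's problem on a quadric (see [4] for ellipsoids), and (2) below is its Joachimsthal integral. The variable $|A|^2$ is used in [2, 3] and, as I recall, in an early version of [1]. I claim no novelty for the identities it satisfies in the original time. The pigeonhole argument and the double integration in Section 5 follow [1, 2].

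Beyond basic ODE theory, we use only Kronecker's theorem that an irrational linear flow on the two-torus has dense orbits, and the following properties of Jacobi's function $\operatorname{sn}(\cdot,k)$ for $0<k<1$. On $\mathbb R$ it is odd, analytic and periodic, has range $[-1,1]$, and satisfies $(\operatorname{sn}')^2=(1-\operatorname{sn}^2)(1-k^2\operatorname{sn}^2)$.

## 2. Statements

Put $s=\frac12|A|^2$ and
$$X_1=\tfrac12|B|^2+\kappa s,\qquad X_2=\tfrac12\langle ZA-AZ,B\rangle,\qquad X_3=\tfrac12\langle ZA+AZ,B\rangle,$$
with $B=\dot A$ along a solution. For $q,\xi\in\mathbb R^3$ put $\rho=\sqrt{2+q_1^2}$ and
$$\mathcal A(q)=\tfrac1{\sqrt2}\,U\big(\tfrac{q_3+q_2}2\big)\,(\rho I+q_1K)\,U\big(\tfrac{q_3-q_2}2\big),$$
$$H(q,\xi)=\frac{\rho^2\xi_1^2}{4(1+q_1^2)}+\frac{\xi_2^2}{2q_1^2}+\frac{\xi_3^2}{2\rho^2}+\kappa(1+q_1^2).$$

**Convention.** If $X_2\ne0$, we require $q_1>0$. If $X_2=0$, we allow every real $q_1$ and delete all terms with $\xi_2$ or $X_2$ in the numerator.

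We say that $(q,\xi)$ *represents* the pair $\big(\mathcal A(q),\,D\mathcal A(q)\,\partial_\xi H(q,\xi)\big)$.

**Theorem 1 (reduction).** *Let $(A_0,B_0)\in\mathcal D$.*

**(a)** *Equation (1) has a unique solution with this datum. It is global and analytic, the $X_i$ are constant, and*
$$\lambda=\frac{2X_1+X_2^2-X_3^2}{2s^2}.\tag{2}$$
*Thus the pressure keeps its sign, and when it vanishes $\ddot A+\kappa A=0$.*

**(b)** *The datum is represented by some $(q,\xi)$. For any such choice, Hamilton's equations for $H$ have a global solution starting there, and*
$$A(t)=\mathcal A(q(t)),\qquad s=1+q_1^2,\qquad H=X_1.$$
*The system is completely integrable, with commuting integrals $H,\xi_2,\xi_3$. The fluid ellipse has semi-axes $(\sqrt{s+1}\pm\sqrt{s-1})/\sqrt2$.*

Call a solution *rigid* if $s$ is constant. Call a solution or its datum *critical* if
$$X_2=0\quad\text{and}\quad X_1=\kappa+\tfrac14X_3^2.$$

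**Theorem 2 (classification).**

**(a) Rigid solutions.** *A solution is constant if and only if $X_1=\kappa$. It stays in $\mathrm{SO}(2)$ if and only if $A_0\in\mathrm{SO}(2)$ and $X_1=\kappa+\frac14X_3^2$, and then $A(t)=U(\frac12X_3t)A_0$. If $\sigma=s(0)>1$, it is rigid if and only if*
$$X_1=\kappa\sigma+\frac{X_2^2}{2(\sigma-1)}+\frac{X_3^2}{2(\sigma+1)},\qquad \frac{X_2^2}{(\sigma-1)^2}+\frac{X_3^2}{(\sigma+1)^2}=2\kappa.\tag{3}$$
*Every rigid solution is periodic or dense in $\{A\in\mathrm{SL}(2,\mathbb R):|A|=|A_0|\}$.*

**(b) Critical non-rigid solutions.** *These exist exactly when $X_3^2>8\kappa$, and they never meet $\mathrm{SO}(2)$.*

- *If $\kappa>0$, then $\dot s=\langle A,\dot A\rangle$ is positive before some time and negative after it, and $s\to1$ as $t\to\pm\infty$.*
- *If $\kappa=0$, then $\dot s$ never vanishes, and $s$ tends to $1$ at one end of $\mathbb R$ and to $\infty$ at the other. Both signs of $\dot s$ occur.*

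*Put $\alpha=\frac12\sqrt{X_3^2-8\kappa}$. At each end $t\to\pm\infty$ where $s\to1$, there are $\theta_\pm\in\mathbb R$ and $c_\pm>0$ such that $\Delta(t)=A(t)-U(\frac12X_3t+\theta_\pm)$ satisfies*
$$|\Delta|\sim c_\pm e^{-\alpha|t|},\qquad |\dot\Delta|=O(e^{-\alpha|t|}).$$

**(c) The remaining solutions for $\kappa>0$.** *Here $s$ is periodic. Let $T>0$ be a period, and let $\omega_1,\omega_2$ be the means of $X_3/(s+1)$ and $X_2/(s-1)$ over $[0,T]$. Then*
$$A(t)=U\big(\tfrac{\omega_1+\omega_2}2t\big)\,\hat A(t)\,U\big(\tfrac{\omega_1-\omega_2}2t\big),$$
*where $\hat A$ is $2T$-periodic, and is $T$-periodic if $A$ never meets $\mathrm{SO}(2)$. For each integer $N\ge1$ there is $\ell\in\{1,\dots,N^2\}$ such that*
$$|A(t+2\ell T)-A(t)|\le\frac{2\pi}N|A(t)|\quad\text{for all }t.$$

**(d) The remaining solutions for $\kappa=0$.** *Here $s$ decreases from $\infty$ to a minimum and then increases to $\infty$.*

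**(e) Asymptotic lines.** *Let $\kappa=0$ and $s\to\infty$ as $t\to\infty$. There is a unique pair $(A_\infty,B_\infty)$ such that $R(t)=A(t)-A_\infty-tB_\infty\to0$. For $t\ge0$,*
$$|R^{(j)}(t)|=O\big((1+t)^{-1-j}\big),\qquad j=0,1,2.$$
*Moreover $B_\infty\neq0$, $X_i(A_\infty,B_\infty)=X_i$ for $i=1,2,3$, and*
$$\det B_\infty=\langle\operatorname{cof}A_\infty,B_\infty\rangle=0,\qquad \det A_\infty=\frac{X_3^2-X_2^2}{2X_1}.$$
*If the pressure vanishes, then $R=0$. The analogous statement holds as $t\to-\infty$.*

Parts (a) and (b) describe the invariant manifolds of [1]. Fix $X_3$ with $X_3^2>8\kappa$. The critical data form an invariant set, and those with $A\in\mathrm{SO}(2)$ form the orbit of the rotating disk $U(\frac12X_3t)$. For $\kappa>0$ the rest are homoclinic to this orbit. For $\kappa=0$ the rest split into its stable manifold, where $\langle A,B\rangle<0$, and its unstable manifold, where $\langle A,B\rangle>0$. Cases (c) and (d) are generic, since they include all data with $X_2\langle A,B\rangle\ne0$.

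In the arXiv numbering of [1], Theorem 1 contains Theorems 5.2, 5.5, 7.12, 8.5 and 9.2. Theorem 2 contains Theorem 10.2 and all the theorems of Sections 11 and 12. (The limit written $|A|\searrow2$ there should read $|A|^2\searrow2$.)

## 3. Two central forces: proof of Theorem 1

Identify $\mathbb R^2$ with $\mathbb C$. Write $A=(z,w)$ when
$$Ay=\frac{zy+w\bar y}{\sqrt2}.$$
Then $Z$ is multiplication by $i$, $K$ is conjugation, and
$$|A|^2=|z|^2+|w|^2,\qquad 2\det A=|z|^2-|w|^2,\qquad \operatorname{cof}A=(z,-w),$$
$$U(a)AU(b)=(e^{i(a+b)}z,\ e^{i(a-b)}w).$$
In particular $U(\theta)=(\sqrt2e^{i\theta},0)$ and $\mathcal A(q)=(\rho e^{iq_3},q_1e^{iq_2})$. Also $X_2=\operatorname{Im}\bar w\dot w$ and $X_3=\operatorname{Im}\bar z\dot z$. Equation (1) becomes
$$\ddot z=(\lambda-\kappa)z,\qquad \ddot w=-(\lambda+\kappa)w,\tag{4}$$
with the constraint $|z|^2=s+1$, $|w|^2=s-1$. Thus $s\ge1$, with equality exactly on $\mathrm{SO}(2)$.

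**Proof of (a).** Equations (4) give
$$\frac{d^2}{dt^2}\det A=|\dot z|^2-|\dot w|^2-2\kappa\det A+2\lambda s.$$
For data in $\mathcal D$, the constraint holds if and only if the right side vanishes. Solving for $\lambda$ turns (4) into an analytic ODE on $\{A\ne0\}$, so there is a unique local solution, and it is analytic.

The quantities $X_2,X_3$ are constant, being the angular momenta of the two central motions (4). Also $\dot X_1=\lambda\frac d{dt}\det A=0$. Since $|\dot A|^2\le2X_1$ and $|A|^2\ge2$, the solution is global.

The energy and the constraint now say
$$|\dot z|^2+|\dot w|^2=2X_1-2\kappa s,\qquad |\dot z|^2-|\dot w|^2=2\kappa-2\lambda s.\tag{5}$$
Taking squared moduli in $\bar z\dot z=\frac12\dot s+iX_3$ and $\bar w\dot w=\frac12\dot s+iX_2$ gives
$$(s+1)|\dot z|^2=\tfrac14\dot s^2+X_3^2,\qquad (s-1)|\dot w|^2=\tfrac14\dot s^2+X_2^2.\tag{6}$$
Subtract these and use (5). The result is $2X_1-2\lambda s^2=X_3^2-X_2^2$, which is (2).

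**Proof of (b).** The function $z$ never vanishes. If $X_2\ne0$, neither does $w$. If $X_2=0$, then $w(0)$ and $\dot w(0)$ lie on one real line through $0$, and $w$ stays on that line because its equation is linear with a real coefficient. In either case there are analytic functions $q_i$ on $\mathbb R$ with
$$z=\rho e^{iq_3},\qquad w=q_1e^{iq_2},\qquad \dot q_3=\frac{X_3}{\rho^2},\qquad \dot q_2=\frac{X_2}{q_1^2}.\tag{7}$$
The radial parts of (4) are
$$\ddot\rho=(\lambda-\kappa)\rho+\frac{X_3^2}{\rho^3},\qquad \ddot q_1=-(\lambda+\kappa)q_1+\frac{X_2^2}{q_1^3}.$$
Put $\xi_2=X_2$, $\xi_3=X_3$ and
$$\xi_1=\dot q_1+\frac{q_1}\rho\,\dot\rho=\frac{2(1+q_1^2)}{\rho^2}\,\dot q_1.$$
Then $\dot q=\partial_\xi H$ and $H=X_1$. Differentiate the first expression for $\xi_1$, using $\frac d{dt}(q_1/\rho)=2\dot q_1/\rho^3$. The multiplier $\lambda$ cancels, leaving
$$\dot\xi_1=-2\kappa q_1+\frac{X_2^2}{q_1^3}+\frac{X_3^2q_1}{\rho^4}+\frac{2q_1\dot q_1^2}{\rho^4}=-\partial_{q_1}H.$$
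Since $H$ does not contain $q_2$ or $q_3$, the remaining Hamilton equations hold, and $H,\xi_2,\xi_3$ Poisson commute.

We have constructed a global Hamiltonian trajectory whose initial point represents the datum. The only freedom in representing the datum is the choice of initial polar coordinates, together with the irrelevant constant $\xi_2$ when $X_2=0$. Any such choice can be made above. Finally, the singular values of $\mathcal A(q)$ are $(\rho\pm|q_1|)/\sqrt2$. ∎

## 4. One cubic

Define
$$P(x)=2(X_1-\kappa x)(x^2-1)-X_3^2(x-1)-X_2^2(x+1),\qquad \tau=\int_0^t\frac{dt'}{\sqrt{s(t')}}.$$
Since $1\le\sqrt s=O(1+|t|)$, the map $t\mapsto\tau$ is an increasing diffeomorphism of $\mathbb R$. We have
$$P(1)=-2X_2^2\le0,\qquad P'(1)=4(X_1-\kappa)-X_2^2-X_3^2.$$
So *a solution is critical exactly when $1$ is a multiple root of $P$.* In that case
$$P(x)=2(x-1)^2\big(\alpha^2-\kappa(x-1)\big),\qquad \alpha^2=\tfrac14X_3^2-2\kappa.\tag{8}$$

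**Proposition 3.** *A solution is rigid if and only if $P(s(0))=P'(s(0))=0$. For a non-rigid solution, the roots of $P$ are real numbers $e_1\le1\le e_2$ and, if $\kappa>0$, a third number $e_3>e_2$. Up to a translation of $\tau$, the function $s$ is given by the following table, where $k^2=(e_3-e_2)/(e_3-e_1)$. In the critical row $\alpha^2>0$.*

| | $\kappa=0$ | $\kappa>0$ |
|---|---|---|
| not critical ($e_1<e_2$) | $e_2+(e_2-e_1)\sinh^2\big(\sqrt{X_1}\,\tau\big)$ | $e_3-(e_3-e_2)\operatorname{sn}^2\big(\sqrt{\kappa(e_3-e_1)}\,\tau,\,k\big)$ |
| critical ($e_1=e_2=1$) | $1+e^{\pm2\alpha\tau}$ | $1+\dfrac{\alpha^2}{\kappa}\operatorname{sech}^2(\alpha\tau)$ |

*Proof.* Multiply the identities (6) by $s-1$ and $s+1$ respectively, add, and use (5). This gives $s\dot s^2=2P(s)$. Also (2) says $2\lambda=-P(0)/s^2$, so
$$\ddot s=|\dot A|^2+\langle A,\ddot A\rangle=2X_1-4\kappa s+2\lambda=\frac d{ds}\frac{P(s)}s.\tag{9}$$
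As $s_\tau=\sqrt s\,\dot s$ and $s_{\tau\tau}=s\ddot s+\frac12\dot s^2$, we obtain
$$s_\tau^2=2P(s),\qquad s_{\tau\tau}=P'(s).\tag{10}$$
The rigidity criterion follows from (10) and uniqueness for its second equation.

If $s$ is not constant, let $s_*$ be a value taken with nonzero derivative. Then $s_*>1$, $P(s_*)>0$ and $X_1>0$. Thus $P$ is positive near $-\infty$ and at $s_*$, while $P(1)\le0$. It therefore has two roots $e_1\le1\le e_2<s_*$, counted with multiplicity. If $\kappa>0$, it is negative near $+\infty$ and has a third root $e_3>s_*$. Hence
$$P(x)=\begin{cases}2X_1(x-e_1)(x-e_2),&\kappa=0,\\ 2\kappa(x-e_1)(x-e_2)(e_3-x),&\kappa>0.\end{cases}$$
The roots $e_1,e_2$ can coincide only at $1$. This is the critical case, and then (8) and $P(s_*)>0$ give $\alpha^2>0$.

Let $f$ be the relevant entry of the table. Substitution gives $f_\tau^2=2P(f)$. Since $f$ is analytic and nonconstant, differentiation gives $f_{\tau\tau}=P'(f)$. Moreover $f$ takes the value $s_*$ with either slope $\pm\sqrt{2P(s_*)}$, by evenness or by the choice of sign in the exponential. By uniqueness, $s$ is a translate of $f$. ∎

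## 5. Reading the table: proof of Theorem 2

**(a)** Apply the rigidity criterion at $\sigma=s(0)$. If $\sigma=1$, then $w(0)=0$, so $X_2=0$ and the criterion reads $X_1=\kappa+\frac14X_3^2$. If $\sigma>1$, it says that $P(x)/(x^2-1)$ and its derivative vanish at $\sigma$, which is (3).

If $X_1=\kappa$, then $|\dot A|^2=2\kappa(1-s)\le0$, so $A$ is constant. Conversely, a constant solution has $X_2=X_3=0$ and $X_1=\kappa\sigma$. Either $\sigma=1$, or (3) forces $\kappa=0$. In both cases $X_1=\kappa$.

For a rigid solution, (7) shows that $z$ and $w$ rotate uniformly. If $\sigma=1$, this gives $A(t)=U(\frac12X_3t)A_0$. If $\sigma>1$, it is a linear flow on the torus $\{|z|^2=\sigma+1,\ |w|^2=\sigma-1\}$, which is the set in the statement. Its orbits are periodic or dense.

**(b)** Proposition 3 shows that $X_3^2>8\kappa$ is necessary. For sufficiency, note that with $X_2=0$ and $\xi_3=X_3$, the equation $H=\kappa+\frac14X_3^2$ reads
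$$\rho^4\xi_1^2=4(1+q_1^2)\,q_1^2\,(\alpha^2-\kappa q_1^2).\tag{11}$$
If $\alpha^2>0$, it has solutions with $q_1>0$ small and $\xi_1$ of either sign. These represent critical data with $\dot s$ of either sign. The assertions about the behavior of $s$ are the second row of the table.

Suppose that $s\to1$ as $t\to+\infty$; the other end is treated in the same way. By the table, $|q_1|=\sqrt{s-1}$ is asymptotic to a positive multiple of $e^{-\alpha\tau}$. Hence $dt/d\tau-1=\sqrt s-1$ is integrable near $\tau=+\infty$, and $t-\tau$ converges. Therefore
$$|w|=|q_1|\sim c_+e^{-\alpha t},\qquad c_+>0.$$
By (11), $|\dot w|=|\dot q_1|\le\alpha|q_1|$. The three quantities
$$\rho-\sqrt2,\qquad \dot\rho=\frac{q_1\dot q_1}{\rho},\qquad \dot q_3-\tfrac12X_3=-\frac{X_3q_1^2}{2\rho^2}$$
are thus $O(e^{-2\alpha t})$. Integrating the last gives $q_3=\frac12X_3t+\theta_++O(e^{-2\alpha t})$. So the first component of
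$$\Delta=\big(\rho e^{iq_3}-\sqrt2\,e^{i(X_3t/2+\theta_+)},\ w\big)$$
is $O(e^{-2\alpha t})$, as is its derivative. The estimates for $w$ give the claim.

**(c)** By the table, $s$ is periodic in $\tau$. Each period advances $t=\int\sqrt s\,d\tau$ by the same amount, so $s$ is periodic in $t$. By (7),
$$\hat A=(e^{-i\omega_1t}z,\ e^{-i\omega_2t}w)=\big(\rho\,e^{i(q_3-\omega_1t)},\ q_1e^{i(q_2-\omega_2t)}\big),$$
where $\rho$ and the last two exponentials are $T$-periodic. Since $q_1$ is analytic and $q_1^2=s-1$ is $T$-periodic, we have $q_1(t+T)=\pm q_1(t)$ with a fixed sign. The sign is $+$ if $q_1$ never vanishes. This proves the claims about $\hat A$.

Divide $(\mathbb R/2\pi\mathbb Z)^2$ into $N^2$ equal squares. Two of the points $2jT(\omega_1,\omega_2)$, $0\le j\le N^2$, lie in the same square. The difference $\ell$ of their indices satisfies $|e^{2i\ell T\omega_m}-1|\le2\pi/N$ for $m=1,2$. The recurrence estimate follows, because
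$$A(t+2\ell T)=\big(e^{2i\ell T\omega_1}z(t),\ e^{2i\ell T\omega_2}w(t)\big).$$

**(d)** This is the $\sinh^2$ entry of the table.

**(e)** By (9) and (2), $\ddot s\to2X_1>0$, so $s\sim X_1t^2$. Hence $|\ddot A|=|\lambda||A|=O((1+t)^{-3})$. Put
$$R(t)=\int_t^\infty(t'-t)\ddot A(t')\,dt'.$$
This function satisfies the stated bounds and vanishes if $\lambda=0$. Since $\ddot R=\ddot A$, we have $A-R=A_\infty+tB_\infty$ for constant matrices $A_\infty,B_\infty$. They are unique, since an affine function tending to zero is zero.

Each $X_i$ is constant along the straight motion $A-R$, and differs from its value along $A$ by $O(1/t)$. So the two values agree. In particular $|B_\infty|^2=2X_1>0$.

The polynomial $\det(A_\infty+tB_\infty)=1-\langle\operatorname{cof}A,R\rangle+\det R$ is bounded for $t\ge0$. Its coefficients $\det B_\infty$ and $\langle\operatorname{cof}A_\infty,B_\infty\rangle$ therefore vanish. With $A_\infty=(a_1,a_2)$ and $B_\infty=(b_1,b_2)$, this says that $|b_1|^2=|b_2|^2=X_1$ and $\operatorname{Re}\bar a_1b_1=\operatorname{Re}\bar a_2b_2$. Thus
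$$X_3^2-X_2^2=|\bar a_1b_1|^2-|\bar a_2b_2|^2=2X_1\det A_\infty.\qquad∎$$

## 6. Two complements

Neither of these is used above.

**The phase shift.** For a homoclinic solution, take $\theta_\pm=\lim_{t\to\pm\infty}(q_3-\frac12X_3t)$. The difference of these phases is left as an integral in [1]. With $e_3=1+\alpha^2/\kappa$, equations (7), (8) and (10) give
$$\theta_+-\theta_-=-\frac{X_3}2\int_{\mathbb R}\frac{s-1}{s+1}\,dt=-\frac{X_3}{2\sqrt\kappa}\int_1^{e_3}\sqrt{\frac x{e_3-x}}\;\frac{dx}{x+1}.$$
The substitution $u^2=(e_3-x)/x$ turns the last integral into
$$2\int_0^{\alpha/\sqrt\kappa}\Big(\frac1{1+u^2}-\frac1{e_3+1+u^2}\Big)\,du.$$
Since $e_3+1=X_3^2/(4\kappa)$, we obtain
$$\theta_+-\theta_-=2\arctan\frac{2\alpha}{X_3}-\frac{X_3}{\sqrt\kappa}\arctan\frac\alpha{\sqrt\kappa}.$$

**The phase portraits.** The six portraits of [1, Theorems 7.13 and 8.6] are easily recovered. Write $H=m(q_1)\xi_1^2+V(1+q_1^2)$, where $\frac14<m\le\frac12$ and
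$$V(x)=\kappa x+\frac{X_2^2}{2(x-1)}+\frac{X_3^2}{2(x+1)}$$
is convex on $x>1$. The level curves are $\xi_1=\pm\sqrt{(X_1-V)/m}$.

If $X_2\ne0$, then $V$ blows up at $1$. It has a single minimum when $\kappa>0$ and decreases to $0$ when $\kappa=0$. If $X_2=0$, then $V'(1)=\kappa-\frac18X_3^2$, so $V(1+q_1^2)$ is:

- a double well if $0<8\kappa<X_3^2$;
- a single well if $\kappa>0$ and $8\kappa\ge X_3^2$;
- a single hump if $\kappa=0$ and $X_3\ne0$;
- zero if $\kappa=X_3=0$.

Theorem 7.13 of the arXiv version also asserts that $H$ is jointly convex in $(q_1,\xi_1)$. That auxiliary assertion fails for large $\xi_1$, since $m''(\frac12)<0$. The convexity of $V$ replaces it, and the portraits are unaffected.
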